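\documentclass{amsart}
\usepackage{amsmath, amssymb}
\title{A Short Proof of the Kruskal-Katona Type Theorem for Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\old}{\operatorname{old}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\lgb}{\operatorname{lg}}
\newcommand{\smb}{\operatorname{sm}}

\begin{document}

\begin{abstract}
A short proof of Frohmader's bound on consecutive clique numbers of graphs is
given. Its main case is reduced to a single application of the Kruskal-Katona
theorem by shrinking a large clique. The bound on non-consecutive clique
numbers is obtained in the same way.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short proof of Frohmader's upper bound \cite{source} for
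the number of $(k+1)$-cliques in a graph with $m$ $k$-cliques.

The cliques of a graph form a simplicial complex, so their numbers obey the
inequalities of Kruskal \cite{kruskal} and Katona \cite{katona}. Frankl,
F\"uredi, and Kalai \cite{ffk} found the corresponding inequalities for
$r$-colorable complexes. Frohmader \cite{flag}, settling a conjecture of Kalai
and Eckhoff, showed that these hold for all graphs without an $(r+1)$-clique.

The theorem of \cite{source} needs no hypothesis on the graph. Let $n$ be the
largest integer with $\binom{n}{k}\le m$. If the graph has no $n$-clique, then
\cite{flag} applies with $r=n-1$. The work of \cite{source} lies in the other
case, where an $n$-clique is present. That case is treated there by a case
analysis of a minimal counterexample, which rests on five lemmas about binomial
sums, one of them proved by an algorithm with eight types of moves. We are not
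aware of another proof in the literature.

We replace all of this by one observation. If no vertex outside an $n$-clique
has more than $p$ neighbors in it, then the clique can be exchanged for a
simplex on $p$ vertices without changing the number of faces of any size that
stick out of it. The result is a simplicial complex, though not necessarily a
clique complex, and the Kruskal-Katona inequality for this complex is exactly
the required bound.

For example, take the running example of \cite{source}, a graph with 102
3-cliques that contains a 9-clique. An outside vertex has at most 6 neighbors
in the 9-clique, since $\binom93+\binom72>102$. Shrinking the clique to 6
vertices leaves $102-\binom93+\binom63=38=\binom73+\binom32$ faces on three
vertices, and so at most $\binom74+\binom33=36$ faces on four vertices. The
graph therefore has at most $36+\binom94-\binom64=147$ 4-cliques. Applied to
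the graph itself, the Kruskal-Katona theorem gives only 149.

Replacing parts of a set system by initial segments is the classical technique
of compression; see, for instance, Clements and Lindstr\"om \cite{cl}. For
graphs, the transformation of Kelmans \cite{kelmans} also makes neighborhoods
nested, but it can create new cliques. We compress the clique complex instead,
which keeps the counts exact. The step we contribute is to discard the vertices
of the clique that compression has made superfluous before applying the
Kruskal-Katona theorem.

The paper is arranged as follows. Section 2 fixes notation, states the
Kruskal-Katona and Frankl-F\"uredi-Kalai theorems, and ends with the main
theorem. Those two theorems, with the representations of integers that go with
them, are all that we assume. Section 3 contains the proof. So that nothing
about graphs is taken on trust, it includes a condensed form of Frohmader's
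argument from \cite{flag} for the case with no $n$-clique. Section 4 derives
the bound on non-consecutive clique numbers.

\section{Background and definitions}

We mostly keep the notation of \cite{source}.

\subsection{Graphs and simplicial complexes}

Graphs are finite and simple, and their vertices are taken to lie outside
$\mathbb{N}=\{1,2,\dots\}$. We write $[d]=\{1,\dots,d\}$, with
$[0]=\emptyset$. A \textit{$j$-clique} is a set of $j$ pairwise adjacent
vertices, and $\cl_j(G)$ is the number of $j$-cliques of $G$. In particular,
$\cl_0(G)=1$.

A \textit{simplicial complex} $\Delta$ is a finite nonempty family of finite
sets, its \textit{faces}, that is closed under taking subsets. A
\textit{$j$-face} is a face with $j$ elements, and $\cl_j(\Delta)$ is the
number of these. The sequences $(\cl_j(G))_{j\ge0}$ and
$(\cl_j(\Delta))_{j\ge0}$ are the \textit{clique vector} and the
\textit{face vector}. A complex is \textit{$r$-colorable} if its vertices can
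be given $r$ colors so that no face repeats a color.

\begin{definition}
A subset of $\mathbb{N}$ is \textit{$r$-permissible} if its elements are
distinct modulo $r$. Among sets of the same size, $A$ precedes $B$ in the
\textit{rev-lex order} if the largest element of their symmetric difference
lies in $B$. Let $R^r_j(c)$ be the family of the first $c$ $r$-permissible
$j$-sets in this order.
\end{definition}

\subsection{Binomial representations}

We use $\binom{a}{b}=0$ for $0\le a<b$. Let $\binom{a}{b}_r$ be the number of
$r$-permissible $b$-subsets of $[a]$, which is the number of $b$-cliques of the
Tur\'an graph $T_{a,r}$.

Let $1\le k\le r$. Every positive integer $m$ has a unique
\textit{$k$-canonical representation}
\[
m=\sum_{j=0}^{s}\binom{a_j}{k-j},\qquad a_0>a_1>\dots>a_s\ge k-s\ge1,
\]
and a unique \textit{$(k,r)$-canonical representation}
\[
m=\sum_{j=0}^{t}\binom{b_j}{k-j}_{r-j},\qquad
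b_j-\Big\lfloor\frac{b_j}{r-j}\Big\rfloor>b_{j+1}\ \ (0\le j<t),\quad
b_t\ge k-t\ge1;
\]
see \cite[Theorem 15.1.3]{bb} for the latter. We represent $0$ by the empty
sum. Put
\[
\old_k(m)=\sum_{j}\binom{a_j}{k-j+1},\qquad
\col^r_k(m)=\sum_{j}\binom{b_j}{k-j+1}_{r-j}.
\]

\begin{definition}\label{bounds}
Let $k\ge2$ and $m\ge1$. Write
\[
m=\binom nk+\binom p{k-1}+q,\qquad q\ge0,
\]
where first $n$ and then $p$ is chosen as large as possible. Thus $n\ge k$,
$p\ge k-2$, and $q<\binom p{k-2}$. Define
\[
\lgb_k(m)=\binom n{k+1}+\binom pk+\old_{k-1}(q),\qquad
\smb_k(m)=\col^{n-1}_k(m).
\]
If $n=k$, then $\smb_k(m)$ is undefined and is omitted from any maximum.
\end{definition}

These are the functions of \cite{source}, where $n$ and $p$ are called $n_k$
and $n_{k-1}$.

\subsection{Kruskal-Katona type theorems}

\begin{theorem}[Kruskal \cite{kruskal}, Katona \cite{katona}]\label{kk}
For every simplicial complex $\Delta$ and every $k\ge1$, we have
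$\cl_{k+1}(\Delta)\le\old_k(\cl_k(\Delta))$.
\end{theorem}

\begin{theorem}[Frankl-F\"uredi-Kalai \cite{ffk}]\label{colored}
Let $r\ge1$, and let $(c_j)_{j\ge0}$ be nonnegative integers with $c_0=1$ and
$c_j=0$ for $j>r$. The following are equivalent.
\begin{enumerate}
\item[(a)] The sequence is the face vector of an $r$-colorable complex.
\item[(b)] $c_{k+1}\le\col^r_k(c_k)$ for $1\le k\le r$.
\item[(c)] The family $\bigcup_j R^r_j(c_j)$ is a simplicial complex.
\end{enumerate}
\end{theorem}

We can now state the main theorem.

\begin{theorem}[Frohmader \cite{source}]\label{main}
If $k\ge2$ and $G$ is a graph with $\cl_k(G)=m\ge1$, then
\[
\cl_{k+1}(G)\le\max\{\lgb_k(m),\smb_k(m)\}.
\]
\end{theorem}

The excluded values are trivial. If $m=0$, there are no $(k+1)$-cliques. If
$k=1$, then $\lgb_1(m)$ is $\binom m2$, which bounds the number of edges on $m$
vertices.

\section{Proof of the main theorem}

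We begin with the lemma that shrinks a clique.

\begin{lemma}\label{shrink}
Let $U$ be an $n$-clique of a graph $G$, let $p\ge0$, and suppose that every
vertex outside $U$ has at most $p$ neighbors in $U$. Then there is a simplicial
complex $\Delta$ with
\begin{equation}\label{count}
\cl_j(\Delta)=\cl_j(G)-\binom nj+\binom pj\qquad\text{for all }j\ge0.
\end{equation}
\end{lemma}

\begin{proof}
For a nonempty clique $S$ of $G-U$, let $d(S)$ be the number of vertices of $U$
adjacent to every vertex of $S$. Set $d(\emptyset)=p$. Then $S'\subseteq S$
implies $d(S')\ge d(S)$; for $S'=\emptyset$ this is the hypothesis. Hence
\[
\Delta=\{\,S\cup T : S\text{ is a clique of }G-U,\ T\subseteq[d(S)]\,\}
\]
is closed under taking subsets.

Sort the $j$-cliques of $G$ and the $j$-faces of $\Delta$ by their intersection
$S$ with the vertex set of $G-U$. Since $U$ is a clique, a nonempty $S$ with
$|S|\le j$ accounts for $\binom{d(S)}{j-|S|}$ sets in each. The empty set
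accounts for $\binom nj$ cliques and $\binom pj$ faces.
\end{proof}

This settles the case of a large clique.

\begin{lemma}\label{large}
Let $G$ be a graph with $\cl_k(G)=m$, and let $k,m,n,p,q$ be as in
Definition~\ref{bounds}. If $G$ has an $n$-clique, then
$\cl_{k+1}(G)\le\lgb_k(m)$.
\end{lemma}

\begin{proof}
An outside vertex with more than $p$ neighbors in the $n$-clique would give
$m\ge\binom nk+\binom{p+1}{k-1}$, contrary to the choice of $p$. So
Lemma~\ref{shrink} provides a complex $\Delta$ with
\[
\cl_k(\Delta)=\binom pk+\binom p{k-1}+q=\binom{p+1}k+q.
\]
As $q<\binom p{k-2}\le\binom{p+1}{k-1}$, the $k$-canonical representation of
this number is $\binom{p+1}k$ followed by the $(k-1)$-canonical representation
of $q$. (If $p=k-2$, then $q=0$ and the number is zero.) Theorem~\ref{kk}
therefore gives $\cl_{k+1}(\Delta)\le\binom{p+1}{k+1}+\old_{k-1}(q)$, and by
\eqref{count},
\[
\cl_{k+1}(G)\le\binom n{k+1}-\binom p{k+1}+\binom{p+1}{k+1}+\old_{k-1}(q)
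=\lgb_k(m).\qedhere
\]
\end{proof}

The next lemma is the main result of \cite{flag}, and the construction in its
proof is Frohmader's. We have only replaced his double induction and
vertex-by-vertex assembly with one induction on $r$.

\begin{lemma}\label{small}
If $r\ge1$ and $G$ has no $(r+1)$-clique, then the clique vector of $G$ is the
face vector of an $r$-colorable complex.
\end{lemma}

\begin{proof}
We use induction on $r$ and verify Theorem~\ref{colored}(b) for a given $k$.
The inequality is trivial unless $G$ has a $(k+1)$-clique, so assume that it
has one. In particular $r\ge2$, which disposes of the base case.

Let $v_0$ be a vertex lying in the most $(k+1)$-cliques, and let
$v_1,\dots,v_t$ be the other vertices not adjacent to $v_0$. Let $H_i$ be the
subgraph induced on the neighbors of $v_i$ other than $v_0,\dots,v_{i-1}$. A
clique of $G$ either lies in $H_0$ or contains a first $v_i$, so
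\begin{equation}\label{split}
\cl_j(G)=\cl_j(H_0)+\sum_{i=0}^t\cl_{j-1}(H_i)\qquad(j\ge1).
\end{equation}
No $H_i$ has an $r$-clique. By induction and Theorem~\ref{colored}(c), each
$\Gamma_i=\bigcup_jR^{r-1}_j(\cl_j(H_i))$ is a simplicial complex. The choice
of $v_0$ gives $\cl_k(H_i)\le\cl_k(H_0)$, so every $k$-face of $\Gamma_i$ is a
face of $\Gamma_0$.

For $j=k$ and $j=k+1$, let $\mathcal F_j$ consist of the $j$-faces of
$\Gamma_0$ and the sets $T\cup\{v_i\}$, where $0\le i\le t$ and $T$ is a
$(j-1)$-face of $\Gamma_i$. By \eqref{split}, $|\mathcal F_j|=\cl_j(G)$.
Deleting an element from a member of $\mathcal F_{k+1}$ leaves a member of
$\mathcal F_k$. If the element is an integer, this is because the $\Gamma_i$
are complexes, and if it is $v_i$, what remains is a $k$-face of $\Gamma_i$ and
hence of $\Gamma_0$.

Thus the subsets of the members of $\mathcal F_k\cup\mathcal F_{k+1}$ form a
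complex with exactly $\cl_k(G)$ $k$-faces and $\cl_{k+1}(G)$ $(k+1)$-faces. It
is $r$-colorable: color the integers by their residues modulo $r-1$, and give
all the $v_i$ one further color. Theorem~\ref{colored} now yields
$\cl_{k+1}(G)\le\col^r_k(\cl_k(G))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n$ be as in Definition~\ref{bounds}. If $G$ has an $n$-clique, then
$\cl_{k+1}(G)\le\lgb_k(m)$ by Lemma~\ref{large}. If not, then $n>k$ because
$m\ge1$, and Lemma~\ref{small} and Theorem~\ref{colored} with $r=n-1$ give
$\cl_{k+1}(G)\le\smb_k(m)$.
\end{proof}

\section{Bound for non-consecutive dimensions}

Lemmas~\ref{shrink} and~\ref{small} control all face numbers at once, so they
also give \cite[Theorem 5.1]{source}. For $i\ge1$, let $\old_{k,i}(m)$ and
$\col^r_{k,i}(m)$ be the sums obtained from the $k$-canonical and
$(k,r)$-canonical representations of $m$ by raising the bottom entry of every
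coefficient by $i$.

\begin{theorem}[Frohmader \cite{source}]
Let $G$ be a graph with $\cl_k(G)=m$, and let $k,m,n,p,q$ be as in
Definition~\ref{bounds}. For every $i\ge1$,
\[
\cl_{k+i}(G)\le\max\bigg\{\binom n{k+i}+\binom p{k+i-1}+\old_{k-1,i}(q),\ \
\col^{n-1}_{k,i}(m)\bigg\},
\]
where the second term is omitted if $n=k$.
\end{theorem}

\begin{proof}
Theorems~\ref{kk} and~\ref{colored} have the standard iterated forms
\[
\cl_{k+i}(\Delta)\le\old_{k,i}(\cl_k(\Delta))\qquad\text{and}\qquad
\cl_{k+i}(\Delta)\le\col^r_{k,i}(\cl_k(\Delta)),
\]
the second for $r$-colorable $\Delta$. To see this, add disjoint $(k+1)$-faces
to $\Delta$ until their number equals the bound for $i=1$. The nonzero terms of
that bound form its canonical representation at level $k+1$, so induction on
$i$ applies.

If $G$ has an $n$-clique, the complex in the proof of Lemma~\ref{large} thus
satisfies $\cl_{k+i}(\Delta)\le\binom{p+1}{k+i}+\old_{k-1,i}(q)$, and
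\eqref{count} gives the first bound. Otherwise, Lemma~\ref{small} with $r=n-1$
gives the second.
\end{proof}

\end{document}
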